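\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{thm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\tot}{\operatorname{Tot}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Terminal and log canonical singularities from explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives short proofs of the two existence theorems of
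Koll\'ar \cite{Kol11}. In each case we write the singularity down
directly and then check its properties on the formulas.
Everything is over $\C$, and germs are taken in the Euclidean topology.

\begin{thm}\label{term.thm}
Let $r\geq 4$. Then there is an isolated, weighted homogeneous, terminal
4-fold singularity $(0\in X)$ of embedding dimension $r$ for which
$K_X$ is Cartier, $\pi_1(X\setminus\{0\})=1$ and $\cl(X)=0$.
\end{thm}

\begin{thm}\label{lc.thm}
For each compact, connected 2-manifold $F$ without boundary there is an
isolated, log canonical 3-fold singularity $(0\in X)$ all of whose
resolutions $p:\tilde X\to X$ satisfy
$$
R^1p_*\OO_{\tilde X}\cong H^1(F,\C)\qtq{and}
\pi_1\bigl(X\setminus\{0\}\bigr)\cong\pi_1(\tilde X)\cong\pi_1(F).
$$
\end{thm}

In \cite[Thm.~2]{Kol11} the group $\pi_1(X\setminus\{0\})$ is an extension of
$\pi_1(F)$ by a cyclic group; in our examples the cyclic group is trivial.
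Compactness of $F$ is assumed tacitly there, since the proof builds a
projective surface out of a finite triangulation of $F$.

\begin{say}[Previous proofs]
Koll\'ar first glues together a reducible normal crossing variety $Z$.
He then realizes $Z$ as an exceptional divisor by placing it on a general
complete intersection and making a small modification, which is controlled
by determinantal equations and liaison \cite[4--8]{Kol11}.
The fundamental group of the link is found by local Lefschetz theorems.
For (\ref{term.thm}) one also needs a cyclic cover and an iterated blow-up
to compute the class group.
The same method underlies \cite{KK14} and \cite{FM23}. The latter already
shows that surface groups themselves occur as local fundamental groups of
log canonical 3-folds \cite[Thm.~6]{FM23}.

None of these steps is used here. For (\ref{lc.thm}) we take a 4-sheeted
cover of a cone over a single rational surface, given by three equations
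$$
u_i^2=s_i^2+th_i .
$$
For (\ref{term.thm}) we adjoin to the polynomial ring in 4 variables
some fractions with the same quadratic denominator:
$$
\C\bigl[x_0,x_1,y_0,y_1,\ f_0/q,\dots,f_n/q\bigr]
\qtq{where} q=x_0y_1-x_1y_0 .
$$

Several of the ingredients are old. Surfaces made of 4 copies of a polygon
are the 2-dimensional small covers of \cite{DJ91}. For $(\Z/2)^2$-covers see
\cite{Cat84}, and \cite{AP12} for the non-normal ones. The use of
anticanonical cycles and the van Kampen argument in (\ref{pi1.prop}) are taken
from \cite[14--15]{Kol11}. The 2-sphere in (\ref{link.prop}) is familiar from
the theory of anticanonical pairs that began with \cite{Loo81}.
The above ring is an affine modification, and the argument in
(\ref{top.prop}) is of the kind used for these in \cite[Sec.~3]{KZ99}.
For $n=1$ the ring describes the classical projection of an intersection of
two quadrics in $\PP^5$ from a line. Its relations (\ref{rel.eq}) were suggested
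by the reducible Fano 3-folds of \cite[17]{Kol11}; Gorenstein 5-folds with
equations of a similar shape appear in \cite{BR12}.
\end{say}

\subsection*{Standard tools}{\ }

A germ $(0\in X)$ is represented by the intersection of an affine variety
with a small ball. A variety that is proper over this representative
has the homotopy type of its fiber over $0$.

\begin{say}[Total spaces]\label{tot.say}
Let $M_1,\dots,M_k$ be divisors on a smooth projective variety $V$.
We write $\tot(M_1,\dots,M_k)$ for the total space of $\bigoplus\OO_V(M_i)$
and suppress pull-backs to it. The $i$th fiber coordinate is a section of
$\OO(M_i)$, and the canonical class is $K_V-\sum M_i$.
Multiplying this coordinate by a section of $\OO_V(-M_i)$ gives a function.
If every $|-M_i|$ is base point free, these functions give a closed
embedding into some $V\times\A^N$, hence a proper morphism to $\A^N$.
\end{say}

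\begin{say}[Removing subvarieties]\label{remove.say}
Let $B$ be a nowhere dense, closed analytic subset of a connected complex
manifold $U$. Then $\pi_1(U\setminus B)\to\pi_1(U)$ is onto, and its kernel
is normally generated by small loops, one around each codimension 1
component of $B$. If $B$ has codimension $\geq2$, then removing it changes
neither $\pi_1$ nor $H^2(\ ,\Z)$.
\end{say}

We also use that canonical singularities are rational, hence CM
\cite[5.10, 5.22]{KM98}, and that a normal toric variety with its reduced
toric boundary is a log canonical (lc) pair \cite[Sec.~11.4]{CLS11}.

\begin{lem}\label{cl.lem}
Let $(0\in X)$ be an isolated CM singularity of dimension $\geq3$.
If $H^2(X\setminus\{0\},\Z)=0$ then $\cl(X)=0$.
\end{lem}

Proof. Removing a point of depth $\geq 3$ does not change $H^1(\ ,\OO)$
\cite{Sch64}. Since $X$ is Stein, $H^1(X\setminus\{0\},\OO)=0$.
The exponential sequence gives $\pic(X\setminus\{0\})=0$, so every Weil divisor
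on the normal space $X$ is principal. \qed

\subsection*{Log canonical 3-folds from colored polygons}{\ }

Fix $F$ as in (\ref{lc.thm}) and set $n:=4-\chi(F)$. If $F$ is orientable then
$n\geq2$ is even; otherwise $n\geq3$.

\begin{say}[Four copies of a polygon]\label{polygon.say}
Let $P$ be a closed disc whose boundary is divided into $n$ sides.
If $F$ is orientable, color the sides alternately by $1$ and $2$.
If not, color one side by $3$ and the others alternately by $1$ and $2$.
Let $P_i$ be the union of the sides of color $i$.

Set $G:=\{\pm1\}^3/\pm(1,1,1)$ and let $g_i\in G$ be the sign change in the
$i$th place. Thus $G=\{1,g_1,g_2,g_3\}$ and $g_1g_2g_3=1$.
For a space $A$ with closed subsets $A_1,A_2,A_3$ put
$$
G*A:=(G\times A)/\!\sim \qtq{where} (g,a)\sim(gg_i,a)\mbox{ for } a\in A_i .
$$
In $G*P$ two faces meet along each edge and four around each vertex.
It is therefore a closed, connected surface with $4$ faces, $2n$ edges and $n$
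vertices, and its Euler characteristic is $4-n$. It is orientable iff some
character of $G$ takes the value $-1$ on $g_i$ for each color $i$ that is used.
This happens iff only two colors are used. Hence $G*P\cong F$.
\end{say}

\begin{say}[A rational surface]\label{surface.say}
Start with a conic and a transversal line in $\PP^2$. Blow up a node of this
curve and take the reduced total transform; do this $n-2$ times.
Finally blow up two smooth points of the curve that lie on the same
component, and take the birational transform.
We get a smooth rational surface $S$ with a cycle $D\sim-K_S$ of $n$ smooth
rational curves. The last two exceptional curves $E_1,E_2$ meet the same
component of $D$.

Match the components of $D$ with the sides of $P$ in cyclic order.
The coloring gives $D=D_1+D_2+D_3$, where each $D_i$ is a disjoint union of
smooth rational curves. Let $s_i$ be a section of $\OO_S(D_i)$ defining $D_i$,
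with $s_3=1$ if $D_3=0$.

Take an ample divisor $A$ with $A\cdot E_1=A\cdot E_2$, for instance the
pull-back of a sufficiently ample divisor minus $E_1+E_2$.
For $N\gg1$ the divisor $L:=NA+E_2$ has the following properties.
\begin{enumerate}
\item $L$, $L-K_S$, $L+D_i$ and $L+2D_i$ are very ample.
\item $L\cdot(E_1-E_2)=1$.
\end{enumerate}
\end{say}

\begin{say}[The singularity]\label{cover.say}
Let $t,u_1,u_2,u_3$ be the fiber coordinates on $\tot(-L,D_1,D_2,D_3)$.
Choose general sections $h_i\in H^0\bigl(S,\OO_S(L+2D_i)\bigr)$ and set
\begin{equation}\label{cover.eq}
Y':=\bigl(u_i^2=s_i^2+th_i:\ i=1,2,3\bigr)\qtq{and}
Y:=Y'/(u\mapsto-u).
\end{equation}
Then $Y$ is a finite, flat $G$-cover of $W:=\tot(-L)$. Let $Z\subset Y$ be
the divisor $(t=0)$. There the equations say $u_i=\pm s_i$. Thus $Z$ is a union
of 4 copies of $S$ and, as a topological space, $Z=G*S$.
In particular $Z$ is connected. Every component of $Y$ maps onto $W$, hence
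meets $Z$, so $Y$ is connected too.

By Bertini's theorem, $Y'$ is smooth where $t\neq0$.
The $s_i$ have no common zero, so $Y'\to Y$ is \'etale near $Z$, and we can
find the singularities along $Z$ from (\ref{cover.eq}).
At a point where $s_i\neq0$, the $i$th equation can be solved for $u_i$.
At a point where $s_i=0$, we use $a_i:=u_i-s_i$ and $b_i:=u_i+s_i$ as local
coordinates, and the equation becomes $a_ib_i=th_i$.
If $h_i$ is a unit, we absorb it into $a_i$. The curve $(h_i=0)$ is transversal
to $D_i$ and misses the nodes of $D$. Hence, along $Z$, the local models of
$Y$ are
\begin{equation}\label{models.eq}
\C^3_{x,y,t},\quad (ab=t),\ (ab=tx)\subset\C^4_{a,b,x,t}
\qtq{and} (ab=a'b'=t)\subset\C^5 .
\end{equation}
Each is smooth or has a single node (ordinary double point).
Thus $Y'$ and $Y$ are normal.

Contracting the zero section maps $W$ to the affine cone over $(S,L)$.
Let $\pi:Y\to X$ be the Stein factorization of the map from $Y$ to this cone.
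Then $X$ is normal and affine, and $\pi$ contracts $Z$ to a point $0\in X$ and
is an isomorphism elsewhere. So $(0\in X)$ is an isolated singularity.

Near $0$, a resolution $p:\tilde X\to X$ is obtained by blowing up the nodes
of $Y$. Neither $R^1p_*\OO_{\tilde X}$ nor $\pi_1(\tilde X)$ depends on the
resolution, so we work with this one. The next four propositions prove
(\ref{lc.thm}). Except in (\ref{R1.prop}), $X$ now stands for a small
representative of the germ, and $Y$, $Y'$ for its preimages.
\end{say}

\begin{prop}
$(0\in X)$ is log canonical.
\end{prop}

Proof. Each model in (\ref{models.eq}) is toric and Gorenstein, and $(t=0)$ is a
reduced Cartier divisor contained in the toric boundary. So $(Y,Z)$ is lc.
By (\ref{tot.say}) and adjunction,
$$
K_{Y'}+(t=0)\sim (K_S+L-D)+2D-L\sim0 .
$$
Taking the norm gives $2(K_Y+Z)\sim0$. Therefore $2K_X\sim0$ and
$K_Y+Z=\pi^*K_X$. \qed

\begin{prop}\label{R1.prop}
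$R^1p_*\OO_{\tilde X}\cong H^1(F,\C)$.
\end{prop}

Proof. Nodes are rational singularities and $X$ is affine, so
$R^1p_*\OO_{\tilde X}$ is the skyscraper sheaf with stalk $H^1(Y,\OO_Y)$.
Over $W$, the functions on $Y$ have local basis $1,u_2u_3,u_1u_3,u_1u_2$.
Since $D_i-D\sim K_S+D_i$, we get
$$
H^1(Y,\OO_Y)=\bigoplus_{m\geq0}\Bigl(H^1\bigl(S,\OO_S(mL)\bigr)\oplus
\bigoplus_{i=1}^3H^1\bigl(S,\OO_S(K_S+D_i+mL)\bigr)\Bigr).
$$
The terms with $m\geq1$ are zero by Kodaira vanishing and
(\ref{surface.say}.1). What remains is $H^1(Z,\OO_Z)$, on which the maximal
ideal of $0$ acts trivially.
We have $H^1(S,\OO_S)=0$, and $H^1\bigl(S,\OO_S(K_S+D_i)\bigr)$ is dual to
$H^1\bigl(S,\OO_S(-D_i)\bigr)$. The dimension of the latter is $0$ if $D_i=0$,
and one less than the number of components of $D_i$ otherwise.
The total is $n-2=2-\chi(F)$ if $F$ is orientable and $n-3=1-\chi(F)$ if not.
In both cases this is $\dim H^1(F,\C)$. \qed

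\begin{prop}\label{pi1.prop}
Let $Y^0\subset Y$ be the smooth locus. Then
$\pi_1(Y^0)\cong\pi_1(\tilde X)\cong\pi_1(F)$.
\end{prop}

Proof. The link $S^2\times S^3$ of a node and its exceptional divisor
$\PP^1\times\PP^1$ are simply connected. So $Y^0$, $\tilde X$ and $Y$ have the
same fundamental group, namely that of $Z=G*S$.

Embed $\partial P$ into $D$ by sending the vertices to the nodes and each side
to an arc in the matching component. This is an isomorphism on $\pi_1$,
and so is $G*\partial P\hookrightarrow G*D$, since in both cases each edge of a
graph is just enlarged to a 2-sphere.
Now $G*P$ is obtained from $G*\partial P$ by attaching 4 copies of $P$ along
$\partial P$, and $G*S$ from $G*D$ by attaching 4 copies of $S$ along $D$.
As $P$ and $S$ are simply connected, van Kampen's theorem shows that the same
4 loops are killed. Hence $\pi_1(G*S)\cong\pi_1(G*P)\cong\pi_1(F)$. \qed

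\begin{prop}\label{link.prop}
$\pi_1(X\setminus\{0\})\to\pi_1(Y^0)$ is an isomorphism.
\end{prop}

Proof. We have $X\setminus\{0\}=Y^0\setminus Z$. By (\ref{remove.say}), it is
enough to contract in $Y\setminus Z$ a small loop around each of the 4 components
of $Z$.

Join the points $E_1\cap D$ and $E_2\cap D$ by an arc in the smooth locus of $D$.
Remove from each $E_i$ a small disc around $E_i\cap D$, and connect the two
boundary circles by the normal circle bundle of $D$ over the arc.
The result is a 2-sphere $\Theta\subset S\setminus D$ homologous to $E_1-E_2$.
Let $B\subset W$ be a thin disc bundle over $\Theta$.
By (\ref{surface.say}.2), $L$ has degree 1 on $\Theta$. So
$\partial B\to\Theta$ is the Hopf fibration and $\partial B\cong S^3$.

The cover $Y\to W$ is \'etale over $B$, and $B$ is simply connected.
Thus $B$ has 4 disjoint lifts to $Y$, one meeting each component of $Z$.
The boundary of such a lift is a 3-sphere in $Y\setminus Z$, and its Hopf fibers
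are small loops around that component. They contract inside the 3-sphere. \qed

\subsection*{Terminal 4-folds from curves on a quadric}{\ }

For $r=4$ take a smooth point. For $r=5$ take $(x_1^2+\dots+x_5^2=0)$.
It is resolved by one blow-up with discrepancy 2, and its link is the unit
tangent bundle of $S^4$. This link is 2-connected, so (\ref{cl.lem}) applies.
From now on $r=n+5$ with $n\geq1$.

\begin{say}[The singularity]\label{ring.say}
Set $q:=x_0y_1-x_1y_0$. Identify the quadric $Q:=(q=0)\subset\PP^3$ with
$\PP^1_{u,v}\times\PP^1_{s_0,s_1}$ by $x_i=us_i$ and $y_i=vs_i$.
Let $C=(g=0)\subset Q$ be a smooth curve of bidegree $(n+2,2)$.
It is ample, hence connected. For $0\leq i\leq n$ choose a form $f_i(x,y)$ of
degree $n+2$ such that $f_i|_Q=g\,s_0^{n-i}s_1^i$. Put $z_i:=f_i/q$ and
$$
R:=\C[x_0,x_1,y_0,y_1,z_0,\dots,z_n]\subset\C(x,y),\qquad X:=\spec R .
$$
The ring $R$ is graded, with $\deg x_i=\deg y_i=1$ and $\deg z_i=n$.
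Let $0\in X$ be the vertex. We show that $(0\in X)$ satisfies (\ref{term.thm}).
\end{say}

\begin{say}[Order of poles]\label{poles.say}
Let $V\to\PP^3$ be the blow-up of $C$, with exceptional divisor $E$.
Let $H$ be the pull-back of a plane and $\tilde Q\sim2H-E$ the birational
transform of $Q$. For $m\in\Z$ and $j\geq0$ set
$$
R_{m,j}:=H^0\bigl(V,\OO_V(mH+j\tilde Q)\bigr).
$$
We view its elements as those homogeneous $\phi\in\C(x,y)$ of degree $m$ whose
only pole on $V$ is along $\tilde Q$ and has order $\leq j$.
Thus $R_{m,0}$ consists of the forms of degree $m$ in $x,y$.
Also $z_i\in R_{n,1}$, since $f_i$ vanishes along $E$ and $q$ has a simple zero
there.

If $\phi\in R_{m,j}$, then $q^j\phi$ is a form of degree $m+2j$ that vanishes to
order $\geq j$ along $C$. So we can define
$$
\rho_j:R_{m,j}\to H^0\bigl(Q,\OO_Q(m-jn,m)\bigr)\qtq{by}
\rho_j(\phi):=(q^j\phi)|_Q\big/g^j .
$$
For $j\geq1$ the kernel is $R_{m,j-1}$. These maps are compatible with
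products, and
$$
\rho_0(x_i)=us_i,\qquad \rho_0(y_i)=vs_i,\qquad \rho_1(z_i)=s_0^{n-i}s_1^i .
$$
Hence every monomial of bidegree $(m-jn,m)$ is the image of a monomial of
degree $m-jn$ in $x,y$ and degree $j$ in $z$. Induction on $j$ gives:
\begin{equation}\label{gen.eq}
\mbox{Every $\phi\in R_{m,j}$ is a polynomial in $x,y,z$ of degree
$\leq j$ in $z$.}
\end{equation}

Let $T\to V\setminus\tilde Q$ be the pull-back of the $\C^*$-bundle
$\A^4\setminus\{0\}\to\PP^3$. It is a smooth 4-fold, and (\ref{gen.eq}) shows that
$$
H^0(T,\OO_T)=\textstyle\bigoplus_m\bigcup_jR_{m,j}=R .
$$
In particular, $X$ is normal.
Let $J\subset R$ be the ideal generated by $x_0,x_1,y_0,y_1$ and let
$\Sigma:=\spec R/J\subset X$.
\end{say}

\begin{prop}\label{smooth.prop}
The embedding dimension of $(0\in X)$ is $n+5$. Furthermore,
$\dim\Sigma\leq2$ and $X$ is smooth along $\Sigma\setminus\{0\}$.
\end{prop}

Proof. Let $\m$ be the ideal of the vertex. A homogeneous element of $\m^2$ of
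degree $\leq n$ is a form of degree $\geq2$ in $x,y$.
The $z_i$ are linearly independent modulo forms in $x,y$, since the $\rho_1(z_i)$
are linearly independent. So the $n+5$ generators of $R$ form a basis of
$\m/\m^2$.

For $0\leq i,k<n$, the first two expressions below are killed by $\rho_1$ and the
third by $\rho_2$. Using (\ref{gen.eq}) we get
\begin{equation}\label{rel.eq}
\begin{aligned}
x_0z_{i+1}-x_1z_i,\quad y_0z_{i+1}-y_1z_i&\ \in\ R_{n+1,0}\subset J^2,\\
z_iz_{k+1}-z_{i+1}z_k&\ \in\ R_{2n,1}\subset J .
\end{aligned}
\end{equation}
By the second line, $\Sigma$ is a closed subscheme of the cone over the rational
normal curve of degree $n$. So $\dim\Sigma\leq2$.
At a point of $\Sigma\setminus\{0\}$ this cone is smooth, hence the maximal ideal
is generated by 2 elements modulo $J$.
At such a point $z_0\neq0$ or $z_n\neq0$. By the first line, $J/J^2$ is then
locally generated by $x_0,y_0$ or by $x_1,y_1$.
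Thus the tangent space of $X$ has dimension $\leq4$. \qed

\begin{prop}\label{term.prop}
$X\setminus\Sigma\cong T$, so $X\setminus\{0\}$ is smooth.
Moreover $K_X\sim0$ and $X$ is terminal.
\end{prop}

Proof. Set $M:=nH+\tilde Q$. Then $\OO_V(M)$ is generated by $R_{n,0}$ outside
$\tilde Q$ and by the $z_i$ along $\tilde Q$.
Let $\sigma$ be the section of $\OO_V(\tilde Q)$ that defines $\tilde Q$.
Let $t,w$ be the fiber coordinates on $\tot(-H,-M)$, and set
$$
Y:=(\sigma w=t^n)\subset\tot(-H,-M)\qtq{and} Z:=(t=0)\subset Y .
$$
Locally $Y$ is smooth or the product of a smooth surface and an
$A_{n-1}$-singularity. So $Y$ is canonical, $Z$ is a Cartier divisor and
$Y\setminus Z=T$.

The functions on $T$ given by $R_{1,0}=H^0(V,\OO_V(H))$ and
$R_{n,1}=H^0(V,\OO_V(M))$ are the restrictions of the functions considered in
(\ref{tot.say}). They generate $R$, so they define a proper birational morphism
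$\pi:Y\to X$. Since $|H|$ is base point free, $\pi^{-1}(\Sigma)=Z$.
The nonempty fibers of $T\to\A^4$ are points or affine lines, because every fiber
of $E\to C$ meets $\tilde Q$. Thus $T$ contains no complete curve.
So $T\to X\setminus\Sigma$ is finite and birational, hence an isomorphism.

We have $K_V\sim-4H+E\sim-2H-\tilde Q$. By (\ref{tot.say}) and adjunction,
$$
K_Y\sim(K_V+H+M)-nH\sim-H\sim Z .
$$
A 4-form on $Y$ with divisor $Z$ has no zeros or poles on $X\setminus\Sigma$.
Since $\Sigma$ has codimension $\geq2$, we get $K_X\sim0$ and $K_Y=\pi^*K_X+Z$.
The discrepancy of an exceptional divisor $\Gamma$ over $X$ is therefore
$$
a(\Gamma,X)=a(\Gamma,Y)+\ord_\Gamma Z ,
$$
and both summands are $\geq0$. If the center of $\Gamma$ on $Y$ lies in $Z$, the
second one is positive. Otherwise $\Gamma$ is exceptional over the smooth
variety $T$, and the first one is positive. \qed

\begin{prop}\label{top.prop}
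The germ $(0\in X)$ satisfies $\pi_1(X\setminus\{0\})=1$ and $\cl(X)=0$.
\end{prop}

Proof. The grading shows that a small punctured neighborhood of $0$ is homotopy
equivalent to the whole of $X\setminus\{0\}$. This is a manifold, and $T$ is
the complement in it of a subset of codimension $\geq2$. Since $X$ is terminal, it is CM.
By (\ref{remove.say}) and (\ref{cl.lem}), it remains to show that $\pi_1(T)=1$
and $H^2(T,\Z)=0$.

Let $E_T\subset T$ be the preimage of $E$. It is a smooth, connected divisor along
which $q$ has a simple zero, and
$$
T\setminus E_T=\A^4\setminus(q=0)=\GL_2(\C).
$$
The group $\GL_2(\C)$ has the homotopy type of $S^1\times S^3$, and the
determinant $q$ identifies its fundamental group with $\pi_1(\C^*)$.
So a small loop around $E_T$ generates $\pi_1(T\setminus E_T)$, and
$\pi_1(T)=1$ by (\ref{remove.say}). In the Gysin sequence
$$
H^1\bigl(\GL_2(\C),\Z\bigr)\to H^0(E_T,\Z)\to H^2(T,\Z)\to
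H^2\bigl(\GL_2(\C),\Z\bigr)=0
$$
the first map is evaluation on this loop, so it is onto.
Hence $H^2(T,\Z)=0$. \qed

\medskip

Together, (\ref{smooth.prop}--\ref{top.prop}) prove (\ref{term.thm}).

\subsection*{Questions}{\ }

\begin{ques}
Which small covers of higher dimensional polytopes have the same fundamental
group as the link of a log canonical singularity?
\end{ques}

Comments: Equations like (\ref{cover.eq}) make sense on any smooth projective
variety $S$ with a simple normal crossing anticanonical divisor $D$.
One would need a single pair $(S,D)$ whose strata match the faces of the
polytope. The gluing, which is one of the difficulties pointed out in
\cite[23]{Kol11}, would then be done by the equations.

\begin{ques}
Are the 4-folds of (\ref{ring.say}) deformation equivalent to members of the
factorial series of \cite{Kol11}?
\end{ques}

Comments: The quadrics on the left of (\ref{rel.eq}) cut out the union of a
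$\PP^3$ and a 3-fold scroll in $\PP^{n+4}$. This is the reducible Fano 3-fold
$Z_{n-1}$ from which the construction in \cite[17]{Kol11} starts.

\end{document}
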